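\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Integrable systems: a short proof of absolute continuity]
{Long-time dynamics of semiclassical integrable systems: a short proof of
absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-averaged position densities for a semiclassical Schr\"odinger
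equation on the torus, with a completely integrable Hamiltonian and a bounded
perturbation of size $h^2$. Anantharaman, Fermanian-Kammerer and Maci\`a proved
that the time scale $1/h$ is a threshold. Below it, every invariant measure is a
semiclassical measure. From it onwards, the limits of the densities are
absolutely continuous, provided the Hessian of the Hamiltonian is definite.

We give an elementary proof of this theorem. A monotonicity argument selects a
set of frequencies that carries almost all the mass, and one integration by parts
shows that this set contributes a trigonometric polynomial to the limit. The
proof uses no second microlocalisation, no cluster decomposition and no induction
on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and its long-time limits}

Let $\T^d=(\R/2\pi\Z)^d$ and let $H$ be a smooth real function on $\R^d$. Our
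subject is the behaviour, as $h\to0^+$ and over long times, of the solutions of
\begin{equation}\label{e:eq}
ih\partial_t\psi_h=\big(H(hD_x)+h^2\bV_h(t)\big)\psi_h,\qquad
\psi_h|_{t=0}=u_h,\qquad \|u_h\|_{L^2(\T^d)}=1 .
\end{equation}
The operators $\bV_h(t)$ are self-adjoint on $L^2(\T^d)$ and strongly measurable
in $t$, and their norms are at most a constant $M$. Nothing else is assumed about
them. Solutions are defined by Duhamel's formula, and their norm is conserved.
The underlying classical flow on $T^*\T^d=\T^d\times\R^d$ is
\[
\phi_s(x,\xi)=(x+s\,dH(\xi),\xi).
\]

We fix a \emph{time scale} $\tau=(\tau_h)$ with $\tau_h\to+\infty$ and set
\[
v_h(t)=\psi_h(\tau_ht).
\]
As usual, $h\to0$ may stand for a sequence. Fourier coefficients $\widehat u(k)$
are taken in the orthonormal basis $e_k(x)=(2\pi)^{-d/2}e^{ik\cdot x}$,
$k\in\Z^d$. We call the solutions \emph{$h$-oscillating} if
\begin{equation}\label{e:osc}
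\lim_{R\to\infty}\ \limsup_{h\to0}\ \int_{-T}^{T}\sum_{|hk|>R}
|\widehat v_h(t,k)|^2\,dt=0\qquad\text{for every }T>0 .
\end{equation}
The densities $|v_h(t,x)|^2dx$ are bounded in the dual of $L^1(\R;C(\T^d))$. We
write $\cM(\tau)$ for the set of all their weak-$*$ accumulation points that come
from $h$-oscillating solutions. An element $\nu$ of $\cM(\tau)$ is a measurable
family of probability measures $\nu(t,dx)$, and we identify it with the measure
$dt\,\nu(t,dx)$.

\subsection{Semiclassical measures}\label{s:wigner}

The Wigner distribution of $u\in L^2(\T^d)$ is defined by
$\langle w^h_u,a\rangle=\langle\Op_h(a)u,u\rangle$, where $\Op_h$ is the Weyl
quantisation. We shall only need its value on the symbols
$a(x,\xi)=b(\xi)e^{-ip\cdot x}$, with $p\in\Z^d$:
\begin{equation}\label{e:wigner}
\langle w^h_u,a\rangle=\sum_{k\in\Z^d}b\Big(hk+\frac{hp}{2}\Big)\,
\widehat u(k+p)\,\overline{\widehat u(k)} .
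\end{equation}
This is at most $\|b\|_\infty\|u\|^2$ in modulus. For $b=1$ it equals
$\int e^{-ip\cdot x}|u|^2dx$.

We recall a standard fact \cite{Gerard,Zworski}. For a bounded family in
$L^\infty(\R;L^2(\T^d))$, the Wigner distributions have weak-$*$ accumulation
points in $L^\infty(\R;\mathcal D'(T^*\T^d))$, and these are positive measures
for almost every $t$. They are determined by the limits of \eqref{e:wigner} with
$b\in C_c^\infty(\R^d)$.

The accumulation points of $w^h_{v_h(t)}$, for arbitrary normalised data, are the
\emph{semiclassical measures} at scale $\tau$. They form a set $\tM(\tau)$.
Condition \eqref{e:osc} says that they have mass one, and in that case their
projections on $\T^d$ are the limits of the position densities.

\subsection{The threshold for regularity}

The purpose of this article is to give a short proof of the following theorem of
Anantharaman, Fermanian-Kammerer and Maci\`a \cite[Theorem 1.3]{AFM}.

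\begin{theorem}\label{t:main}
\emph{(1)} Assume that $h\tau_h\to0$. Then every $\phi_s$-invariant positive
measure of mass at most one belongs to $\tM(\tau)$, as a constant function of
$t$. If $p\cdot dH(\xi_0)=0$ for some $\xi_0\in\R^d$ and some
$p\in\Z^d\setminus\{0\}$, then $\cM(\tau)$ has an element that is singular with
respect to $dt\,dx$.

\emph{(2)} Assume that $\liminf h\tau_h>0$ and that $d^2H(\xi)$ is definite for
every $\xi$. Then
\[
\cM(\tau)\subset L^\infty\big(\R;L^1(\T^d)\big).
\]
If $d^2H$ and its inverse are bounded on $\R^d$, the conclusion holds for every
accumulation point of the position densities, whether or not \eqref{e:osc} is
satisfied.
\end{theorem}

\begin{remark}\label{r:wording}
Two conditions that are implicit in \cite{AFM} are spelled out here. Neither can
be removed.

(a) The resonance $p\cdot dH(\xi_0)=0$ is necessary for $\cM(\tau)$ to contain
anything other than the uniform measure (Remark \ref{r:nonres}). It occurs if $H$
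has a critical point. It also occurs if $d\ge2$ and $d^2H$ is invertible
somewhere, since the image of $dH$ then contains a rational vector.

(b) In \cite[\S1.1--1.2]{AFM}, $h$-oscillation is imposed on the initial data,
and the semiclassical measures are then taken to have mass one at later times,
which is \eqref{e:osc}. This persistence is clear if $\bV_h=0$, because
$|\widehat v_h(t,k)|$ is then constant in $t$. It also holds for
pseudodifferential perturbations when $\tau_h\ll h^{-2}$ \cite[Appendix]{AFM}. For
an arbitrary bounded perturbation it can fail, and absolute continuity can fail
with it (Section \ref{s:escape}). Theorem \ref{t:micro} below shows that the
projection of a semiclassical measure is absolutely continuous even then.
\end{remark}

For $H(\xi)=|\xi|^2$ and $\bV_h=0$, part (2) goes back to Bourgain. His argument
for eigenfunctions appears in Jakobson's paper \cite{Jakobson}, and the evolution
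problem is treated in \cite{Bourgain}. It rests on the splitting of the lattice
points of a sphere or a paraboloid into separated clusters, and on a reduction to
lower dimensions. Clusters and induction on the dimension also underlie the
recent observability results \cite{BZ,LY}.

A second approach, by two-microlocal measures, is due to Maci\`a \cite{Macia} for
$d=2$ and to Anantharaman and Maci\`a \cite{AM} in every dimension. Burq
\cite{Burq} showed by a Christ--Kiselev argument that the result for the free
equation implies the result for bounded perturbations. For general $H$, the proof
in \cite{AFM} iterates a second microlocalisation along decreasing chains of
submodules of $\Z^d$, and uses operator-valued measures on Bloch--Floquet bundles.
A separate comparison of time scales then handles $\tau_h\gg1/h$. That analysis
also yields a propagation law and observability estimates, which we do not
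address.

\medskip

Our argument gives the microlocal form of part (2) as well. Let $\mathcal O$ be
the open set of points $\xi$ at which $d^2H(\xi)$ is definite. For
$\mu\in\tM(\tau)$, let $\bar\mu(t,d\xi)$ be the image of $\mu(t,\cdot)$ under
$(x,\xi)\mapsto\xi$.

\begin{theorem}\label{t:micro}
Assume that $\liminf h\tau_h>0$ and let $\mu\in\tM(\tau)$. On
$\R\times\T^d\times\mathcal O$, the measure $dt\,\mu(t,dx,d\xi)$ is absolutely
continuous with respect to $dt\,dx\,\bar\mu(t,d\xi)$. In other words, for almost
every $t$ and $\bar\mu(t,\cdot)$-almost every $\xi\in\mathcal O$, the conditional
measure of $\mu(t,\cdot)$ on $\T^d\times\{\xi\}$ is absolutely continuous.
\end{theorem}

For $\tau_h=1/h$ and pseudodifferential $\bV_h$, this is
\cite[Theorem 1.8]{AFM}.

\subsection{The selection of frequencies}\label{s:idea}

Set
\[
\lambda_h(\xi)=h^{-2}H(h\xi),\qquad\text{so that}\qquad
d^2\lambda_h(\xi)=d^2H(h\xi).
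\]
After averaging in time, two frequencies $k$ and $k+p$ interact only if
$\lambda_h(k+p)-\lambda_h(k)$ stays bounded. For fixed $p$, this requires
$p\cdot d\lambda_h$ to stay bounded at both $k$ and $k+p$.

We show that, after discarding a mass $\eps$, there is a single constant $N$ such
that $|p\cdot d\lambda_h(k)|$ is either at most $N|p|$ or very large. By
convexity, $p\cdot d\lambda_h$ changes by at least $c|p|^2$ between $k$ and $k+p$.
Hence only the vectors with $|p|\le2N/c$ give rise to an interaction, and the
remaining frequencies contribute a trigonometric polynomial to the limit. The
constant $N$ depends on $\eps$ and on the sequence of solutions, so we obtain no
uniform integrability of the densities.

Several ingredients are familiar. Sorting frequencies by the span of their short,
nearly resonant integer vectors, and confining them by convexity, are ideas from
the geometric part of Nekhoroshev's theorem \cite{Nekhoroshev}; see \cite{BLM} for
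a quantum version. These spans play the role of the submodules in \cite{AM,AFM}.
We choose the scale as one does with the concentration function of Lions
\cite{Lions}. The stability of absolute continuity under small $L^2$ errors was
used by Burq \cite{Burq}. What we have not found in the literature is the use of
the \emph{mean dimension} of these spans as a monotone quantity. This is the step
that replaces the induction.

\subsection{Organisation of the paper}

Section \ref{s:ac} contains the proofs of Theorem \ref{t:main}(2) and Theorem
\ref{t:micro}. The first of these uses only Fourier series and weak compactness of
measures. Section \ref{s:examples} proves Theorem \ref{t:main}(1) and justifies
Remark \ref{r:wording}.

\section{Absolute continuity at and beyond the threshold}\label{s:ac}

\subsection{An integration by parts in time}

Let $f_h(t)=\bV_h(\tau_ht)v_h(t)$, so that $\|v_h(t)\|=1$ and $\|f_h(t)\|\le M$.
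By Duhamel's formula, the Fourier coefficients of $v_h$ are locally Lipschitz in
$t$ and satisfy
\begin{equation}\label{e:ode}
i\partial_t\widehat v_h(t,k)
=h\tau_h\big(\lambda_h(k)\,\widehat v_h(t,k)+\widehat f_h(t,k)\big).
\end{equation}
For $k,p\in\Z^d$ we write
\[
\delta_h(k,p)=\lambda_h(k+p)-\lambda_h(k),\qquad
z_h(t,k,p)=\widehat v_h(t,k+p)\,\overline{\widehat v_h(t,k)} .
\]

\begin{lemma}\label{l:ibp}
For every $p\in\Z^d$ and $\theta\in C^1_c(\R)$,
\[
\sum_{k\in\Z^d}|\delta_h(k,p)|\,\Big|\int_\R\theta(t)\,z_h(t,k,p)\,dt\Big|
\le\frac{\|\theta'\|_{L^1}}{h\tau_h}+2M\|\theta\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{e:ode} gives
\[
\delta_h(k,p)\,z_h=\frac{i}{h\tau_h}\,\partial_tz_h
-\widehat f_h(t,k+p)\,\overline{\widehat v_h(t,k)}
+\widehat v_h(t,k+p)\,\overline{\widehat f_h(t,k)} .
\]
Integrate against $\theta$ and move the derivative onto $\theta$. Then take
absolute values and sum over $k$, using the Cauchy--Schwarz inequality.
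\end{proof}

The right-hand side is bounded as soon as $\liminf h\tau_h>0$. This is the only
way in which the time scale and the perturbation enter the proof.

\subsection{A large set of frequencies with large gaps}

Let $\Omega\subset\R^d$ be a convex set on which, for a fixed sign and constants
$c,C>0$,
\begin{equation}\label{e:convex}
c|q|^2\le\pm\, d^2H(\xi)q\cdot q\le C|q|^2\qquad(\xi\in\Omega,\ q\in\R^d).
\end{equation}
Put $\Omega_h=\{k\in\Z^d: hk\in\Omega\}$.

\begin{proposition}\label{p:select}
Let $m_h:\Z^d\to[0,\infty)$ be weights with $\sup_h\sum_km_h(k)<\infty$, and let
$\eps>0$. Along a subsequence of $h\to0$, there exist sets $G_h\subset\Omega_h$
and a constant $L$ such that
\begin{equation}\label{e:mass}
\sum_{k\in\Omega_h\setminus G_h}m_h(k)\le\eps,
\end{equation}
and, for each fixed $p\in\Z^d$ with $|p|>L$,
\begin{equation}\label{e:gap}
\inf\big\{|\delta_h(k,p)|: k\in G_h,\ k+p\in G_h\big\}\longrightarrow+\infty .
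\end{equation}
(The infimum of the empty set is $+\infty$.)
\end{proposition}

\begin{proof}
\emph{Step 1: resonant subspaces.} For $y\in\R^d$ and an integer $R\ge1$, let
\[
E_R(y)=\Span_\R\{p\in\Z^d:\ |p|\le R,\ |p\cdot y|\le R\}.
\]
These subspaces increase with $R$. There is a constant $N_R$, independent of $y$,
such that
\begin{equation}\label{e:N}
|q\cdot y|\le N_R|q|\qquad\text{for all }q\in E_R(y).
\end{equation}
Indeed, extract a basis $(p_i)$ of $E_R(y)$ from its generators and write
$q=\sum\alpha_ip_i$. There are only finitely many independent families of integer
vectors of length at most $R$, so $\sum|\alpha_i|\le C_R|q|$ with $C_R$
independent of $y$. We may take $N_R=RC_R$.

\smallskip
\emph{Step 2: choice of the scale.} Consider
\[
D_h(R)=\sum_{k\in\Omega_h}m_h(k)\,\dim E_R\big(d\lambda_h(k)\big).
\]
This is non-decreasing in $R$, and bounded uniformly in $R$ and $h$. By diagonal
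extraction we may assume that $D_h(R)\to D(R)$ for every $R$. Fix $R$ such that
$D(R)>\sup D-\eps$.

Let $S_h$ be the largest integer $S\in[R,R+1/h]$ such that
$D_h(S)-D_h(R)\le\eps$. Every fixed $S\ge R$ satisfies this inequality for small
$h$, so $S_h\to\infty$. Define
\[
G_h=\big\{k\in\Omega_h:\ E_{S_h}\big(d\lambda_h(k)\big)
=E_R\big(d\lambda_h(k)\big)\big\}.
\]
At each point of $\Omega_h\setminus G_h$ the dimension increases by at least one
between $R$ and $S_h$. The sum in \eqref{e:mass} is therefore at most
$D_h(S_h)-D_h(R)\le\eps$.

Moreover, for $k\in G_h$ and $p\in\Z^d$ with $|p|\le S_h$, we have
\begin{equation}\label{e:dich}
|p\cdot d\lambda_h(k)|\le N_R|p|\qquad\text{or}\qquad
|p\cdot d\lambda_h(k)|>S_h .
\end{equation}
For if the second inequality fails, then $p$ belongs to
$E_{S_h}(d\lambda_h(k))=E_R(d\lambda_h(k))$, and \eqref{e:N} applies.

\smallskip
\emph{Step 3: convexity.} Set $L=2N_R/c$ and fix $p$ with $|p|>L$. Take $h$ so
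small that $S_h\ge|p|$, and let $k,k+p\in G_h$. The segment from $hk$ to $hk+hp$
lies in $\Omega$, so
\begin{equation}\label{e:incr}
|p\cdot d\lambda_h(k+p)-p\cdot d\lambda_h(k)|
=\Big|\int_0^1d^2H(hk+shp)\,p\cdot p\,ds\Big|\ge c|p|^2>2N_R|p| .
\end{equation}
Hence the first inequality in \eqref{e:dich} fails at some $k'\in\{k,k+p\}$, and
$|p\cdot d\lambda_h(k')|>S_h$. Taylor's formula at $k'$ gives
$|\delta_h(k,p)-p\cdot d\lambda_h(k')|\le C|p|^2/2$. Thus
\[
|\delta_h(k,p)|\ge S_h-\tfrac12C|p|^2,
\]
which proves \eqref{e:gap}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(2)}\label{s:proof}

Let $\nu$ be the limit of a sequence $|v_h|^2dx$. Fix $I=(-T,T)$ and $\eps>0$, and
put
\[
m_h(k)=\int_I|\widehat v_h(t,k)|^2\,dt .
\]
If $d^2H$ and its inverse are bounded, take $\Omega=\R^d$. Otherwise, use
\eqref{e:osc} to choose a closed ball $\Omega$ such that
$\sum_{k\notin\Omega_h}m_h(k)\le\eps$ for small $h$. In both cases
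\eqref{e:convex} holds. Let $G_h$ and $L$ be given by Proposition \ref{p:select},
and split
\[
v_h=g_h+r_h,\qquad g_h(t)=\sum_{k\in G_h}\widehat v_h(t,k)\,e_k,\qquad
\int_I\|r_h(t)\|^2dt\le2\eps .
\]
After a further extraction, $|g_h|^2dx$ and $|r_h|^2dx$ have weak-$*$ limits
$\nu'$ and $\nu''$.

For $|p|>L$ and $\theta\in C_c^1(I)$, Lemma \ref{l:ibp} and \eqref{e:gap} give
\begin{equation}\label{e:vanish}
\sum_{k:\ k,\,k+p\in G_h}\Big|\int_I\theta(t)\,z_h(t,k,p)\,dt\Big|
\longrightarrow0 .
\end{equation}
Without the absolute values, this sum equals
$\int_I\int_{\T^d}\theta(t)e^{-ip\cdot x}|g_h|^2\,dx\,dt$. Therefore, for almost
every $t\in I$, the Fourier coefficients of $\nu'(t,\cdot)$ vanish for $|p|>L$.
So $\nu'(t,\cdot)$ is a trigonometric polynomial, and $\nu'$ is absolutely
continuous on $I\times\T^d$.

Since $|v_h|^2\le2|g_h|^2+2|r_h|^2$, we have $\nu\le2\nu'+2\nu''$. If
$Z\subset I\times\T^d$ is a Borel set of Lebesgue measure zero, it follows that
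\[
\nu(Z)\le2\nu''(I\times\T^d)\le4\eps .
\]
As $\eps$ and $T$ are arbitrary, $\nu$ has a density with respect to $dt\,dx$.
This density has integral one in $x$ for almost every $t$, so it belongs to
$L^\infty(\R;L^1(\T^d))$. \qed

\subsection{Proof of Theorem \ref{t:micro}}

Let $\mu$ be the limit of a sequence $w^h_{v_h(t)}$. Let $\Omega\subset\mathcal O$
be a closed ball with interior $\Omega^\circ$, so that \eqref{e:convex} holds. It
is enough to argue on $X=I\times\T^d\times\Omega^\circ$, because countably many
such sets cover $\R\times\T^d\times\mathcal O$.

Define $m_h$, $G_h$, $L$ and $g_h$ as in Section \ref{s:proof}. This time let
$r_h$ be the part of $v_h$ with frequencies in $\Omega_h\setminus G_h$. After
extraction, the Wigner distributions of $g_h$, $r_h$ and $g_h-r_h$ converge to
positive measures $\mu'$, $\mu''$ and $\mu'''$. By \eqref{e:wigner}, those of
$g_h+r_h$ converge to $\mu$ on $X$. The parallelogram identity gives
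$\mu+\mu'''=2\mu'+2\mu''$ on $X$. Together with \eqref{e:mass}, this yields
\[
\mu\le2\mu'+2\mu''\ \text{ on }X,\qquad\mu''(X)\le\eps .
\]

By \eqref{e:wigner} and \eqref{e:vanish}, the Fourier coefficients of $\mu'$ in
$x$ vanish for $|p|>L$. The finitely many others are complex measures in
$(t,\xi)$, dominated by the $(t,\xi)$-marginal of $\mu'$. This marginal is at most
$dt\,\bar\mu(t,d\xi)$, since $|\widehat g_h|\le|\widehat v_h|$. Hence $\mu'$ is
absolutely continuous with respect to $dt\,dx\,\bar\mu(t,d\xi)$. Every Borel set
$Z\subset X$ that is null for the latter measure therefore has $\mu(Z)\le2\eps$,
and $\eps$ is arbitrary. \qed

\begin{remark}
The two proofs use only that $H$ is $C^2$. The function $H$ may also depend on
$h$, provided that \eqref{e:convex} holds with uniform constants on the sets
$\Omega$ in question.
\end{remark}

\section{Examples of singular concentration}\label{s:examples}

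\subsection{Time scales below the threshold}

We now prove Theorem \ref{t:main}(1). As in \cite[\S5.1]{AFM}, we superpose wave
packets that do not disperse in the time available. Assume that $h\tau_h\to0$, and
let $\mu$ be a $\phi_s$-invariant probability measure.

\smallskip
\emph{Sampling the measure.} Let $\mathcal A$ be the countable family of symbols
$a=b(\xi)e^{-ip\cdot x}$, where $p\in\Z^d$ and $b$ is either the constant $1$ or a
member of a fixed countable subset of $C_c^\infty(\R^d)$ that is dense in the
uniform norm. The long-time average of $a$ along $\phi_s$ is
\[
\langle a\rangle(x,\xi)=a(x,\xi)\,\mathbf 1_{\{p\cdot dH(\xi)=0\}} .
\]
By invariance and dominated convergence,
$\int\langle a\rangle\,d\mu=\int a\,d\mu$. The strong law of large numbers thus
provides points $(x_j,\xi_j)$, $j\ge1$, such that
\begin{equation}\label{e:lln}
\frac1J\sum_{j=1}^J\langle a\rangle(x_j,\xi_j)\xrightarrow[J\to\infty]{}
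\int a\,d\mu\qquad\text{for all }a\in\mathcal A .
\end{equation}

\emph{The initial data.} Fix $J$. For $1\le j\le J$ consider the cubes
\[
Q_j=\lfloor\xi_j/h\rfloor+(2jJ,0,\dots,0)+\{0,\dots,J-1\}^d,
\]
where integer parts are taken in each coordinate. For small $h$ their mutual
distances in the norm $|\cdot|_\infty$ exceed $J$; the shifts ensure this when two
of the $\xi_j$ coincide. The functions
\[
u_h^J=J^{-(d+1)/2}\sum_{j=1}^J\sum_{k\in Q_j}e^{-ik\cdot x_j}\,e_k
\]
are then normalised. Let $v_h^J$ be the corresponding rescaled solutions. By
Duhamel's formula,
\begin{equation}\label{e:duhamel}
\big\|v^J_h(t)-e^{-ith\tau_h\lambda_h(D_x)}u^J_h\big\|\le Mh\tau_h|t| .
\end{equation}

\emph{Passage to the limit.} Let $\theta\in C_c(\R)$ and $a\in\mathcal A$, with
$|p|_\infty\le J$. In \eqref{e:wigner}, only pairs $k,k+p$ in the same cube
contribute for the unperturbed solution. Hence, up to $O(h\tau_h)$, the integral
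$\int\theta(t)\langle w^h_{v^J_h(t)},a\rangle\,dt$ equals
\[
J^{-d-1}\sum_{j=1}^Je^{-ip\cdot x_j}\sum_{k:\ k,\,k+p\in Q_j}
b\Big(hk+\frac{hp}2\Big)\int\theta(t)\,e^{-ith\tau_h\delta_h(k,p)}\,dt .
\]
For $k\in Q_j$ we have $hk=\xi_j+O(h)$, and so
\[
h\tau_h\,\delta_h(k,p)=\tau_h\,p\cdot dH(\xi_j)+O(h\tau_h),
\]
with constants depending on $J$. The last integral therefore tends to $\int\theta$
if $p\cdot dH(\xi_j)=0$. Otherwise it tends to $0$, by the Riemann--Lebesgue
lemma. Each cube contains $\prod_l(J-|p_l|)$ of the pairs, so
\[
\lim_{h\to0}\int\theta(t)\langle w^h_{v^J_h(t)},a\rangle\,dt
=\Big(\int\theta\Big)\prod_{l=1}^d\Big(1-\frac{|p_l|}J\Big)\,
\frac1J\sum_{j=1}^J\langle a\rangle(x_j,\xi_j).
\]
By \eqref{e:lln}, the right-hand side tends to $(\int\theta)\int a\,d\mu$ as
$J\to\infty$.

Let $\theta$ range over a countable subset of $C_c(\R)$ that is dense in
$L^1(\R)$, and let $J=J(h)$ tend to infinity slowly enough. The diagonal family
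$u_h=u_h^{J(h)}$ then satisfies
\[
\int\theta(t)\langle w^h_{v_h(t)},a\rangle\,dt\longrightarrow
\Big(\int\theta\Big)\int a\,d\mu
\]
for these $\theta$ and all $a\in\mathcal A$. The bound following \eqref{e:wigner}
extends this to all $\theta\in L^1(\R)$ and $b\in C_c^\infty(\R^d)$. Thus
$\mu\in\tM(\tau)$.

Since $\mu$ has mass one, the case $p=0$ gives \eqref{e:osc}; by
\eqref{e:duhamel}, the data $u_h$ are $h$-oscillating too. The case $b=1$ shows
that the projection of $\mu$ on $\T^d$ belongs to $\cM(\tau)$.

\smallskip
\emph{Conclusion.} To obtain $m\mu$ with $0\le m<1$, use the data
$\sqrt m\,u_h+\sqrt{1-m}\,e_{k_h}$, where $\widehat u_h(k_h)=0$ and
$h|k_h|\to\infty$. The bound \eqref{e:duhamel} holds for these data as well, and
the added frequency does not contribute to \eqref{e:wigner} when $b$ has compact
support and $h$ is small.

Finally, suppose that $p\cdot dH(\xi_0)=0$ with $p\in\Z^d\setminus\{0\}$. Let
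$\sigma$ be the Haar probability measure of the subgroup
$\{x\in\T^d:p\cdot x\in2\pi\Z\}$. The measure $\sigma\otimes\delta_{\xi_0}$ is
$\phi_s$-invariant, so $\sigma\in\cM(\tau)$, and $\sigma$ is singular. \qed

\begin{remark}\label{r:nonres}
Suppose that $p\cdot dH(\xi)\ne0$ for all $\xi$ and all $p\in\Z^d\setminus\{0\}$.
An example is $d=1$, $H(\xi)=e^\xi$. For fixed $p\neq0$ and $R$, we then have
$|\delta_h(k,p)|\ge c_{p,R}/h$ when $|hk|\le R$ and $h$ is small. By Lemma
\ref{l:ibp}, these frequencies contribute $O(\tau_h^{-1}+h)$ to
$\iint\theta(t)e^{-ip\cdot x}|v_h|^2\,dx\,dt$. The other frequencies are
controlled by \eqref{e:osc} and the Cauchy--Schwarz inequality. So $\cM(\tau)$
consists of the uniform measure alone, for every time scale.
\end{remark}

\subsection{Escape of mass to infinity}\label{s:escape}

We show that in Theorem \ref{t:main}(2) it is not enough to assume $h$-oscillation
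of the initial data. Take $d=1$, $H(\xi)=e^\xi$, $\tau_h=1/h$ and $u_h=e_0$. With
$n=\lceil1/h\rceil$, set
\[
\varphi_h=n^{-1/2}\sum_{j=0}^{n-1}e_{-n^2-j} .
\]
Then $\|H(hD_x)\varphi_h\|\le e^{-1/h}$. The density $|\varphi_h|^2$ is a Fej\'er
kernel and tends to $\delta_0$, while $\varphi_h\to0$ in $L^1(\T)$. The operators
\[
\bV_h(t)u=e^{it/h}\langle u,e_0\rangle\,\varphi_h
+e^{-it/h}\langle u,\varphi_h\rangle\,e_0
\]
are self-adjoint and have norm one. Direct substitution shows that
\[
\cos(ht)\,e^{-it/h}e_0-i\sin(ht)\,\varphi_h
\]
solves \eqref{e:eq} up to the term $i\sin(ht)H(hD_x)\varphi_h$. By Duhamel's
formula, it differs from the exact solution at time $t/h$ by at most
$|t|h^{-2}e^{-1/h}$ in $L^2$. The position densities therefore converge to
\[
\nu(t,dx)=\cos^2t\ \frac{dx}{2\pi}+\sin^2t\ \delta_0(dx),
\]
although $H''>0$ everywhere. The singular part is carried by frequencies with
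$hk\to-\infty$, where the Hessian degenerates, and the semiclassical measure does
not see it.

\begin{thebibliography}{99}

\bibitem{AFM}
N. Anantharaman, C. Fermanian-Kammerer and F. Maci\`a,
\emph{Semiclassical completely integrable systems: long-time dynamics and
observability via two-microlocal Wigner measures},
Amer. J. Math. \textbf{137} (2015), 577--638. Numbering refers to
arXiv:1403.6088.

\bibitem{AM}
N. Anantharaman and F. Maci\`a,
\emph{Semiclassical measures for the Schr\"odinger equation on the torus},
J. Eur. Math. Soc. \textbf{16} (2014), 1253--1288.

\bibitem{BLM}
D. Bambusi, B. Langella and R. Montalto,
\emph{Spectral asymptotics of all the eigenvalues of Schr\"odinger operators on
flat tori}, arXiv:2007.07865.

\bibitem{Bourgain}
J. Bourgain,
\emph{Analysis results and problems related to lattice points on surfaces},
in Harmonic Analysis and Nonlinear Differential Equations, Contemp. Math.
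\textbf{208}, Amer. Math. Soc., 1997, 85--109.

\bibitem{Burq}
N. Burq,
\emph{Semiclassical measures for inhomogeneous Schr\"odinger equations on tori},
Anal. PDE \textbf{6} (2013), 1421--1427.

\bibitem{BZ}
N. Burq and H. Zhu,
\emph{Observability of Schr\"odinger propagators on tori in rough settings},
arXiv:2509.23965.

\bibitem{Gerard}
P. G\'erard,
\emph{Mesures semi-classiques et ondes de Bloch},
S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1990--1991, \'Ecole
Polytechnique, Exp. XVI.

\bibitem{Jakobson}
D. Jakobson,
\emph{Quantum limits on flat tori},
Ann. of Math. (2) \textbf{145} (1997), 235--266.

\bibitem{LY}
K. Le Balc'h and J. Yu,
\emph{Quantitative observability of the Schr\"odinger equation in the torus from
open sets}, arXiv:2605.02480.

\bibitem{Lions}
P.-L. Lions,
\emph{The concentration-compactness principle in the calculus of variations. The
locally compact case, part 1},
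Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Macia}
F. Maci\`a,
\emph{High-frequency propagation for the Schr\"odinger equation on the torus},
J. Funct. Anal. \textbf{258} (2010), 933--955.

\bibitem{Nekhoroshev}
N. N. Nekhoroshev,
\emph{An exponential estimate of the time of stability of nearly-integrable
Hamiltonian systems},
Russian Math. Surveys \textbf{32} (1977), no.~6, 1--65.

\bibitem{Zworski}
M. Zworski,
\emph{Semiclassical Analysis},
Grad. Stud. Math. \textbf{138}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
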